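\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\EE}{\mathcal{E}}

\title{Tight Bounds on $b$ for All Strings of Bounded $\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\begin{abstract}
We prove that the size $b$ of the smallest bidirectional scheme of any string satisfies
$h/3\le b=O(\delta h)$, where $\delta$ is the substring complexity and $h$ is a simple
polynomial-time computable parameter defined from the long repeats of the string.
This determines $b$ up to a constant factor for all strings of bounded $\delta$, and hence
for all strings with a string attractor of bounded size.
We also prove that $b$ is at least the total decrease of the sequence whose maximum is $\delta$.
On the length-$N$ prefixes of a recurrent infinite word, $b$ is bounded if and only if the word is
eventually dendric, and for every other primitive morphic word it is $\Theta(\log N)$.
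Finally, we answer a question of Bannai et al.\ [SPIRE 2021] by showing that binary strings attain
$b=\Theta(\gamma\log\frac{N}{\gamma})$ for arbitrarily large attractor size $\gamma$.
\end{abstract}
\pagestyle{plain}

\section{Introduction}
The compressibility of a highly repetitive string is usually measured by the size of a
representation that replaces repeated substrings with references~\cite{navarro}.
The most general of these representations is the bidirectional scheme of Storer and
Szymanski~\cite{ss}, where a phrase may be copied from its left or from its right.
Up to constant factors, its smallest size $b$ is a lower bound for the Lempel--Ziv
factorization, for grammars, and for the run-length Burrows--Wheeler transform.
Computing $b$ is NP-hard.

Two other measures bound $b$ from below.
One is the size $\gamma$ of the smallest string attractor, due to Kempa and Prezza~\cite{kp}.
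The other is $\delta=\max_k p(k)/k$, where $p(k)$ counts the distinct substrings of
length $k$~\cite{rrrs,knp}.
For strings of length $N$ we have $\delta\le\gamma=O(b)$ and
$b=O(\delta\log\frac{N}{\delta})$~\cite{knp}.
Even when $\delta$ and $\gamma$ are constants, these bounds leave $b$ anywhere between
constant and logarithmic.

Both extremes occur. Standard Sturmian words have $b=O(1)$, because their Burrows--Wheeler
transform has two runs~\cite{mrs}.
The Thue--Morse word $t_n$ of length $2^n$ has $\gamma=4$ for $n\ge4$~\cite{kutsukake}, and
Bannai et al.~\cite{bannai} proved that $b(t_n)=n+2$, by a case analysis tailored to the
Thue--Morse morphism.
They pointed out that $b$ had been determined for very few families.
They also obtained $b=\Theta(\gamma\log\frac{N}{\gamma})$ for larger $\gamma$ by using a growing
alphabet, and asked whether binary strings suffice.
Recently, Shibata and Bannai~\cite{ses} showed that $b$ is within a factor of $4$ of the size
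of the smallest system of substring equations that determines the string.
Still, apart from counting arguments, we know of no general method for proving that $b$ exceeds
$\gamma$, and the published polynomial-time approximations of $b$ have logarithmic
ratio (see~\cite{sesalg}).

In this paper, we give such a method and show that it is tight whenever $\delta$ is bounded.
Identify two positions of the string if they correspond in two occurrences of a substring of
length at least $k$, and let $q(k)$ be the number of resulting classes minus the number of letters.
Starting from $k=N$, replace $k$ by $\min\{\lfloor k/4\rfloor,q(k)\}$ until it becomes zero,
and let $h$ be the number of steps. We prove that
\[
  h/3\le b=O(\delta h).
\]
We also prove the following strengthening of $\delta\le b$, which depends only on substring counts
and already separates $\gamma$ from $b$ on Thue--Morse words:
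\[
  \delta\le\Delta\le b,\qquad\text{where}\quad
  \Delta=\sum_{k=1}^{N}\max\Bigl\{0,\frac{p(k)}{k}-\frac{p(k+1)}{k+1}\Bigr\}.
\]
We then show that the recurrent infinite words whose prefixes have bounded $b$ are exactly the
eventually dendric words of Dolce and Perrin~\cite{dp}.
For primitive morphic words the only alternative is $b=\Theta(\log N)$, and this is the case for
every aperiodic primitive automatic word.
Finally, we answer the question on binary strings.
The main tool throughout is a convexity property of substring equations (Lemma~\ref{lem:convex}).

\section{Preliminaries}
Let $T=T[0]\cdots T[N-1]$ be a nonempty string with $\sigma$ distinct letters, and write
$T[i..j)=T[i]\cdots T[j-1]$. Note that $1\le\sigma=p(1)\le\delta$.
A \emph{string attractor} is a set of positions such that every nonempty substring has an
occurrence containing one of them.
A \emph{bidirectional scheme} cuts $T$ into phrases. Each phrase is either a single stored letter
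or a pointer to another occurrence of the phrase, and following the pointers from any position
must lead to a stored letter. The minimum number of phrases is $b(T)$.

An \emph{equation}~\cite{gkrrw} of $T$ is a triple $e=(i,j,\ell)$ with $i\ne j$, $\ell\ge1$ and
$T[i..i+\ell)=T[j..j+\ell)$. Its \emph{length} is $\ell_e=\ell$.
For $0\le a\le N$, an \emph{$a$-window} is an interval of length $a$, identified by its start in
$\{0,\ldots,N-a\}$.
The equation $e$ \emph{links} the $a$-windows starting at $i+t$ and $j+t$ for each $0\le t\le\ell-a$.
For a set $E$ of equations, two windows are \emph{$E$-equivalent} if a chain of links joins them,
and $c_a(E)$ denotes the number of classes of $a$-windows.
Equivalent windows spell the same string, so $c_a(E)\ge p(a)$, and their corresponding subwindows
are equivalent too.
We call $E$ \emph{complete} if $c_1(E)=\sigma$, and we let $s(T)$ be the minimum of $\sigma+|E|$
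over all complete sets $E$.

\begin{lemma}[\cite{ses}]\label{lem:ses}
  $s(T)\le b(T)\le 4s(T)$.
\end{lemma}
In~\cite{ses}, $s$ counts equations and letter assignments. This gives the same minimum, since
a second assignment of a letter can be replaced by an equation of length one.

Let $\EE_k$ be the set of all equations of length at least $k$, and let
\[
  q(k)=c_1(\EE_k)-\sigma .
\]
The function $q$ is nondecreasing. Define $k_0=N$ and
$k_{i+1}=\min\{\lfloor k_i/4\rfloor,q(k_i)\}$, and let $h$ be the least index with $k_h=0$.
Then $1\le h\le1+\log_4N$, and $h$ is computable in polynomial time.

For $0\le a\le k\le N$ and $k\geq 1$ we have
\begin{equation}\label{eq:basic}
  c_k(\EE_k)=p(k),\qquad c_a(\EE_k)\le p(k)+k\le2\delta k .
\end{equation}
For the second bound, note that all but at most $k$ of the $a$-windows are prefixes of $k$-windows.

\section{Important Characteristics of Substring Equations}
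We first collect the facts on equations that the later sections use.
The linear algebra in the first proof is classical: it is the argument that the successive
rank increments of a controllability matrix do not increase.

\begin{lemma}[Convexity]\label{lem:convex}
  If all equations in $E$ have length at least $k$, where $1\le k\le N$, then $a\mapsto c_a(E)$ is
  convex on $\{0,\ldots,k\}$, and $c_0(E)\le c_1(E)+1$. In particular, for $0\le a\le k$,
  \[
    c_a(E)\le c_1(E)+1+\frac{a}{k}\,c_k(E).
  \]
\end{lemma}
\begin{proof}
  Let $W_a\subseteq\mathbb{Q}[X]$ be the span of the polynomials $X^{i+t}-X^{j+t}$, where
  $(i,j,\ell)\in E$ and $0\le t\le\ell-a$.
  These are the incidence vectors of the links between $a$-windows, so
  \begin{equation}\label{eq:rank}
    c_a(E)=N-a+1-\dim W_a .
  \end{equation}
  For $1\le a\le k$, every equation has length at least $a$, and hence $W_{a-1}=W_a+XW_a$.
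  Thus, for $2\le a\le k$, multiplication by $X$ induces a well-defined surjection
  $W_{a-1}/W_a\to W_{a-2}/W_{a-1}$.
  By~(\ref{eq:rank}), this gives $c_{a-1}(E)-c_{a-2}(E)\le c_a(E)-c_{a-1}(E)$.
  The bound on $c_0(E)$ follows from $W_1\subseteq W_0$. \qed
\end{proof}

\begin{lemma}\label{lem:short}
  If $E$ is complete, then $q(k)\le\sum_{e\in E,\ \ell_e<k}\ell_e$ for every $k\ge1$.
\end{lemma}
\begin{proof}
  Adding the equations of $E$ shorter than $k$ to $\EE_k$ leaves $\sigma$ classes of $1$-windows,
  and adding $e$ reduces the number of classes by at most $\ell_e$. \qed
\end{proof}

The next proof uses the transmission move of Agol, Hass and Thurston~\cite{aht}.

\begin{lemma}\label{lem:mono}
  If $T'$ is a nonempty substring of $T$, then $s(T')\le s(T)$.
\end{lemma}
\begin{proof}
  By symmetry and induction, it suffices to delete the last position.
  Take a smallest complete set, and write each equation $(i,j,\ell)$ with $i<j$.
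  If no equation has $j+\ell=N$, we are done.
  Otherwise, let $e=(i_0,j_0,\ell_0)$ be a longest such equation.
  Replace every other equation $(i,j,\ell)$ with $j+\ell=N$ by $(i,\,j-(j_0-i_0),\,\ell)$,
  discarding it if its two starts coincide.
  In the presence of $e$, this does not change the classes.
  Now the last position takes part in only one link, so we can delete it and shorten $e$ by one.
  \qed
\end{proof}

The following is the usual leftmost-occurrence argument for $\delta$ (see~\cite{knp}), applied to
classes of windows instead of substrings.

\begin{lemma}\label{lem:cover}
  Let $E$ be a set of equations and $4\le4\tau\le N$.
  There are $O(1+c_{4\tau}(E)/\tau)$ intervals of $T$, of lengths between $3\tau$ and $4\tau$, such
  that every $3\tau$-window is $E$-equivalent to a window inside one of them.
\end{lemma}
\begin{proof}
  Call a window \emph{leftmost} if it is the first in its class.
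  A window that contains a leftmost window is leftmost.
  Cut the starts of the $3\tau$-windows into blocks of $\tau$ consecutive positions, and call a block
  \emph{active} if it contains the start $t$ of a leftmost $3\tau$-window.
  For all but $O(1)$ active blocks, the $4\tau$-windows starting in $\{t-\tau,\ldots,t\}$ exist, and they
  are leftmost. Each $4\tau$-window is counted for at most two blocks.
  So there are at most $2c_{4\tau}(E)/\tau+O(1)$ active blocks.
  For each of them, take the union of the $3\tau$-windows that start in it. \qed
\end{proof}

\section{Upper and Lower Bounds on $b$}
We first construct a complete set of $O(\delta h)$ equations, and then prove two lower bounds.

\subsection{Upper Bound}
\begin{theorem}[Upper bound]\label{thm:upper}
  Every string satisfies $b=O(\delta h)$.
\end{theorem}

We visit the scales $k_0,k_1,\ldots$ and add $O(\delta)$ equations at each, so that all longer repeats
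are accounted for exactly. Convexity will show that the scales in between can be skipped.
For a single scale, we use the synchronizing sets of Kempa and Kociumaka.

\begin{lemma}[\cite{sync}]\label{lem:sync}
  For every string $F$ and $1\le\tau\le|F|/2$, there is a set $S\subseteq\{0,\ldots,|F|-2\tau\}$ of size
  $O(|F|/\tau)$ with the following properties.
  \begin{enumerate}
    \item If $F[i..i+2\tau)=F[j..j+2\tau)$, then $i\in S$ if and only if $j\in S$.
    \item For $0\le i\le|F|-3\tau+1$, the set $S$ misses $\{i,\ldots,i+\tau-1\}$ if and only if
          $F[i..i+3\tau-1)$ has a period of at most $\tau/3$.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:glue}
  Let $E$ be a set of equations and $4\le4\tau\le N$.
  There is a set $E'$ of $O(1+c_{4\tau}(E)/\tau)$ equations, each of length at least $\tau$, such that
  any two $\tau$-windows linked by $\EE_{3\tau}$ are $(E\cup E')$-equivalent.
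\end{lemma}
\begin{proof}
  Two such windows lie at the same offset $w\in\{0,\ldots,2\tau\}$ in two equal $3\tau$-windows.
  Using $E$, we can move both $3\tau$-windows into the intervals of Lemma~\ref{lem:cover}.
  Let $F$ be the concatenation of the corresponding substrings, with distinct new letters between them.
  An equation of $F$ avoids the new letters, so it translates to an equation of $T$ or to a trivial
  identity. Hence it suffices to handle equal $3\tau$-windows of $F$ with $O(|F|/\tau)$ equations of $F$.
  We take three groups.
  \begin{enumerate}
    \item Let $S$ be given by Lemma~\ref{lem:sync}, and sort the suffixes starting in $S$
          lexicographically. For each two neighbors, take the equation given by their longest common
          prefix, if it has length at least $\tau$.
          Then any two equal windows of length at least $\tau$ that start in $S$ are equivalent.
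    \item Do the same for the reversal of $F$.
    \item Call a maximal periodic interval a \emph{run} if its length is at least $3\tau-1$ and its
          smallest period $\pi$ is at most $\tau/3$.
          Two runs overlap in fewer than $2\tau/3$ positions by the Fine--Wilf theorem, so there are
          $O(|F|/\tau)$ runs. For each run, take the equation that states its period.
          Next, group the runs whose period words are rotations of one another.
          In each group, fix a string of length $2\tau$ that occurs in one of its runs.
          It occurs in all of them, because $3\tau-1\ge2\tau+\pi-1$.
          Choose one occurrence in each run, and join it by an equation to the occurrence chosen in the first run.
          Every $\tau$-window of a run can be moved by the period into the chosen occurrence.
          So equal $\tau$-windows in runs of the same group are equivalent.
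  \end{enumerate}
  Now let the equal $3\tau$-windows start at $t$ and $t'$.
  By symmetry between the first two groups, assume $w\ge\tau$.
  Suppose that $S$ contains some $z\in\{t+1,\ldots,t+\tau\}$. Then $z+t'-t\in S$.
  The first group makes the windows $[z,t+3\tau)$ and $[z+t'-t,t'+3\tau)$ equivalent, and these contain
  our two $\tau$-windows at the same offset.
  Otherwise, $F[t+1..t+3\tau)=F[t'+1..t'+3\tau)$ has a period of at most $\tau/3$, and the third group applies.
  \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
  Assume $N\ge3$. For each $i$ with $k_i\ge3$, let $\tau_i=\lfloor k_i/3\rfloor$.
  We construct a set $E_i$ of $O(\delta i)$ equations with the following invariant:
  \begin{quote}
    All equations in $E_i$ have length at least $\tau_i$, and any two $\tau_i$-windows linked by
    $\EE_{k_i}$ are $E_i$-equivalent.
  \end{quote}
  Since $\EE_N$ is empty, we can take $E_0=\emptyset$.

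  Suppose that $E_i$ is given. By the invariant and~(\ref{eq:basic}),
  \[
    c_1(E_i)\le\sigma+q(k_i),\qquad c_{\tau_i}(E_i)\le2\delta k_i\le10\delta\tau_i .
  \]
  Either $k_{i+1}=q(k_i)$, or $k_{i+1}=\lfloor k_i/4\rfloor$ and
  $q(k_i)\le2\delta k_i\le8\delta(k_{i+1}+1)$. In both cases,
  \begin{equation}\label{eq:left}
    c_1(E_i)=O(\delta(k_{i+1}+1)).
  \end{equation}
  If $k_{i+1}<3$, then $O(\delta)$ further equations of length one make $E_i$ complete, and we stop.
  Otherwise, $4\tau_{i+1}\le\tau_i$, and Lemma~\ref{lem:convex} gives
  \[
    c_{4\tau_{i+1}}(E_i)\le c_1(E_i)+1+\frac{4\tau_{i+1}}{\tau_i}\,c_{\tau_i}(E_i)=O(\delta\tau_{i+1}).
  \]
  Applying Lemma~\ref{lem:glue} with $\tau=\tau_{i+1}$ adds $O(\delta)$ equations.
  Since $\EE_{k_{i+1}}\subseteq\EE_{3\tau_{i+1}}$, the resulting set $E_{i+1}$ satisfies the invariant.

  There are at most $h$ steps, so $s=O(\delta h)$, and the theorem follows from Lemma~\ref{lem:ses}. \qed
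\end{proof}

\subsection{Lower Bound}
\begin{theorem}[Lower bound]\label{thm:lower}
  Every string satisfies $b\ge h/3$ and $b\ge\Delta\ge\delta$.
\end{theorem}
\begin{proof}
  Let $E$ be a smallest complete set, so that $\sigma+|E|\le b$.

  For $0\le i\le h-2$, Lemma~\ref{lem:short} gives
  $\sum_{e:\,\ell_e<k_i}\ell_e\ge q(k_i)\ge k_{i+1}\ge1$, and hence
  \[
    \sum_{e\in E,\ \ell_e<k_i}\min\{1,\ell_e/k_{i+1}\}\ge1 .
  \]
  Sum this over $i$. For a fixed $e$, the last index with $\ell_e<k_i$ contributes at most $1$.
  Every earlier index has $k_{i+1}>\ell_e$, and these indices contribute less than
  $1+\frac14+\frac1{16}+\cdots<2$ in total. Thus $h-1\le3|E|$, and so $h\le3b$.

  For the second bound, let $2\le k\le N$ and apply Lemma~\ref{lem:convex} to $\EE_k$:
  \[
    p(k-1)\le c_{k-1}(\EE_k)\le\frac{\sigma+q(k)+1}{k}+\frac{k-1}{k}\,p(k).
  \]
  Dividing by $k-1$, we obtain
  \[
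    \frac{p(k-1)}{k-1}-\frac{p(k)}{k}\le\frac{\sigma+1+q(k)}{k(k-1)} .
  \]
  The last term of $\Delta$ equals $1/N$. Using Lemma~\ref{lem:short} and
  $\sum_{k=\ell+1}^{N}\frac{\ell}{k(k-1)}=1-\frac{\ell}{N}$, we get
  \[
    \Delta\le\frac1N+(\sigma+1)\Bigl(1-\frac1N\Bigr)+\sum_{e\in E}\Bigl(1-\frac{\ell_e}{N}\Bigr)
    \le\sigma+|E|,
  \]
  where the last step uses $\sum_{e\in E}\ell_e\ge N-\sigma$.
  Finally, $\Delta\ge\delta$ because the sequence $p(k)/k$ falls from $\delta$ to $0$. \qed
\end{proof}

\begin{corollary}
  On every family of strings with bounded $\delta$ or bounded $\gamma$, we have $b=\Theta(h)$.
  In particular, the value $b$ can be approximated within a constant factor in polynomial time.
\end{corollary}

As an example, the infinite Thue--Morse word has $p(3\cdot2^{r-1}+1)=5\cdot2^r$ and
$p(2^{r+1}+1)=6\cdot2^r$ for $r\ge1$~\cite{brlek}, and $t_n$ contains all its factors of length at
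most $2^{n-3}$. So $p(k)/k$ drops by $1/3-O(2^{-r})$ for each $r\le n-5$, and
$b(t_n)\ge\Delta\ge n/3-O(1)$.
The separation of~\cite{bannai} can therefore be read off from the substring counts.

\section{Infinite Words}
Let $x$ be a right-infinite word over a finite alphabet. It is \emph{recurrent} if each of its
factors (finite substrings) occurs infinitely often, and has \emph{linear complexity} if $p(k)=O(k)$.
Equations, classes and $q$ are defined for $x$ as for finite strings.
The next lemma lets us pass between $x$ and its prefixes. In particular, it shows that
Lemma~\ref{lem:convex} holds for the set $\EE_k$ of $x$.

\begin{lemma}\label{lem:lang}
  For a finite or infinite word of length more than $k$, the numbers $c_a(\EE_k)$ with $0\le a\le k$
  depend only on its set of factors of length $k+1$.
\end{lemma}
\begin{proof}
  Describe an $a$-window by a pair $(v,t)$ if it lies at offset $t$ in an occurrence of the
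  length-$k$ factor $v$.
  Two distinct windows are linked exactly when they have a common description.
  The descriptions of a single window are connected by steps from $(w[0..k),t+1)$ to
  $(w[1..k+1),t)$, where $w$ is a factor of length $k+1$ and $0\le t<k-a$.
  Conversely, each such step joins two descriptions of some window.
  So the classes of windows correspond to the classes of pairs under these steps. \qed
\end{proof}

\subsection{Words with Bounded $b$}
The \emph{extension graph} $G(w)$ of a factor $w$ is the bipartite graph with a left vertex $\alpha$
for each factor $\alpha w$, a right vertex $\beta$ for each factor $w\beta$, and an edge for each factor
$\alpha w\beta$.
The word $x$ is \emph{eventually dendric}~\cite{dp} if $G(w)$ is a tree for all sufficiently long $w$.
Examples are periodic words, Sturmian words and Arnoux--Rauzy words.
If $x$ is recurrent, then $G(w)$ has no isolated vertices, and counting gives Cassaigne's
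identity~\cite{cassaigne}
\begin{equation}\label{eq:cass}
  p(k+2)-2p(k+1)+p(k)=\sum_{|w|=k}\bigl(|E(G(w))|-|V(G(w))|+1\bigr).
\end{equation}

\begin{theorem}\label{thm:dendric}
  For a recurrent word $x$, the following are equivalent.
  \begin{enumerate}
    \item[(i)] $b(x[0..N))$ is bounded.
    \item[(ii)] $x$ has linear complexity and $q$ is bounded.
    \item[(iii)] $x$ is eventually dendric.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \emph{(i)$\Rightarrow$(ii).}
  Linear complexity follows from $\delta\le b$.
  Choose a smallest complete set for each prefix.
  Along a subsequence of prefixes, these sets have the same size, and each of their sorted lengths is
  either constant or tends to infinity.
  By Lemmas~\ref{lem:short} and~\ref{lem:lang}, every $q(k)$ is at most the sum of the constant lengths.

  \emph{(ii)$\Rightarrow$(iii).}
  Choose $C$ with $c_0(\EE_k)\le C$ for all $k$, and let $\rho_k=(p(k)-C)/k$.
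  For $k\ge2$, convexity gives
  \begin{equation}\label{eq:slope}
    p(k)-p(k-1)\ \ge\ c_k(\EE_k)-c_{k-1}(\EE_k)\ \ge\ \rho_k .
  \end{equation}
  Hence $(k-1)\rho_{k-1}\le p(k)-C-\rho_k=(k-1)\rho_k$.
  So $\rho_k$ is nondecreasing, and by linear complexity it has a finite limit $\rho$.
  Let $d=\lceil\rho\rceil$. For large $k$ we have $\rho_k>d-1$, so both integers on the left
  of~(\ref{eq:slope}) are at least $d$.
  The integer sequence $p(k)-dk$ is therefore eventually nondecreasing.
  It is also at most $C$, so it is eventually constant.
  Thus, for large $k$, both integers equal $d$, which gives $c_{k-1}(\EE_k)=p(k-1)$.

  This says that all occurrences of any factor $w$ of length $k-1$ are $\EE_k$-equivalent.
  Two occurrences are linked only if they are preceded by the same letter or followed by the same letter.
  Hence $G(w)$ is connected, and each term on the right of~(\ref{eq:cass}) is nonnegative for long $w$.
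  The left side is eventually zero, so all these graphs are trees.

  \emph{(iii)$\Rightarrow$(i).}
  Let $G(w)$ be a tree whenever $|w|\ge m\ge1$. By~(\ref{eq:cass}), $x$ has linear complexity.
  Given $N$, choose $\tau$ with $3\tau\ge\max\{N,m+1\}$, and let $k=3\tau-1$.
  Apply Lemma~\ref{lem:cover} with $E=\EE_1$ to a sufficiently long prefix.
  This gives $O(1)$ factors, called \emph{pieces}, of lengths between $3\tau$ and $4\tau$, that together
  contain all factors of length $3\tau$.
  Their concatenation $U$ contains $x[0..N)$, has length $O(\tau)$, and satisfies $\delta(U)=O(1)$.

  We claim that for $m\le a\le k$, any two equal $a$-windows that lie inside pieces are equivalent under
  the set $\EE_k$ of $U$.
  This is clear for $a=k$. Let $a<k$ and $|w|=a$.
  Each occurrence of $w$ in a piece extends within that piece to some $\alpha w$ or $w\beta$.
  By downward induction, occurrences with the same extension are equivalent.
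  Each edge $\alpha w\beta$ of $G(w)$ occurs in a piece, and so joins the occurrences extending to $\alpha w$
  with those extending to $w\beta$. Since $G(w)$ is connected, the claim follows.

  The case $a=m$ shows that $q(k)\le m\,p(m)$ for $U$.
  So the sequence $k_i$ of $U$ falls below $k$ within $O(1)$ steps, and to a constant in one more step.
  Thus $h(U)=O(1)$, and $b(U)=O(1)$ by Theorem~\ref{thm:upper}.
  Lemmas~\ref{lem:ses} and~\ref{lem:mono} now give $b(x[0..N))=O(1)$. \qed
\end{proof}

\begin{corollary}\label{cor:image}
  The image of a recurrent eventually dendric word under a nonerasing morphism or a sliding block code
  is eventually dendric.
\end{corollary}
\begin{proof}
  The image is recurrent, so it suffices to check~(i). Let $E$ be complete for a prefix.
  A morphism $\theta$ maps $E$ to $|E|$ equations that leave at most $\sum_\alpha|\theta(\alpha)|$ classes
  of positions.
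  For a block code of width $r$, shortening the equations by $r-1$ leaves
  $c_r(E)\le\sigma+(r-1)|E|$ classes, by~(\ref{eq:rank}).
  In both cases, boundedly many equations of length one complete the set.
  Lemma~\ref{lem:mono} extends the bound to all prefixes of the image. \qed
\end{proof}

Dolce and Perrin~\cite{dp} proved that eventual dendricity is preserved by conjugacy of shift spaces, and
asked about factor maps. Corollary~\ref{cor:image} covers the recurrent case of this question.
We record it as a by-product and make no claim of priority for it.

\subsection{Morphic Words}
A word is \emph{primitive morphic} if it is the image, under a letter-to-letter map, of a fixed point of
a primitive morphism. Such words are recurrent and have linear complexity.
Let $u$ be a nonempty prefix of $x$, with occurrences $0=o_0<o_1<\cdots$.
The \emph{derived word} of $x$ on $u$ is obtained by renaming the \emph{return words} $x[o_i..o_{i+1})$
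to $0,1,2,\ldots$ in order of first appearance.

\begin{lemma}[\cite{durand,dhs}]\label{lem:durand}
  Let $x$ be an aperiodic primitive morphic word.
  It has only finitely many derived words, and they are primitive morphic.
  Moreover, there is an integer $L\ge2$ such that for all $k\ge1$: $p(k)\le Lk$; every factor of length
  $(L+1)k$ contains all factors of length $k$; and consecutive occurrences of a factor of length $k$ are at
  distance between $k/L$ and $Lk$.
\end{lemma}

\begin{theorem}\label{thm:morphic}
  Let $x$ be a primitive morphic word. If $x$ is eventually dendric, then $b(x[0..N))=\Theta(1)$.
  Otherwise, $b(x[0..N))=\Theta(\log N)$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:dendric}, we may assume that $x$ is not eventually dendric, and hence aperiodic.
  Since $x$ is a morphic image of each of its derived words, none of them is eventually dendric
  (Corollary~\ref{cor:image}). So $q$ is unbounded for each of them (Theorem~\ref{thm:dendric}).
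  As there are only finitely many, we can fix $K$ such that, in every derived word, the equations of length at
  least $K$ leave at least $M=L^2(L+2)+2L$ classes of positions.

  Let $a\ge\sigma+1$, let $y$ be the derived word on $u=x[0..a)$, and put $A=(L+2)a$ and $k=(K+3)La$.
  The \emph{anchor} of an $A$-window of $x$ is the first occurrence of $u$ in it.
  Fix an integer $0\le t<a/L$, and consider the $A$-windows whose anchor is at offset $t$.
  They form a union of $\EE_k$-classes, since the offset depends only on the content of the window.
  For each $i\ge1$, they include the window starting at $o_i-t$, whose anchor is $o_i$.
  A window in this family with anchor $o_i$ contains all of $[o_i,o_{i+1}+a)$.

  Suppose that an equation of length at least $k$ links two of these windows, with anchors $o_i$ and $o_{i'}$.
  The occurrences of $u$ inside its two sides correspond to each other.
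  On each side, the first and last of them are at distance at least $k-(2L+1)a\ge KLa$.
  So they delimit at least $K$ return words, including the one starting at the anchor.
  Thus an equation of $y$ of length at least $K$ links $i$ and $i'$.
  By recurrence, each class of positions of $y$ contains some $i\ge1$.
  Hence each value of $t$ accounts for at least $M$ classes of $A$-windows, and
  $c_A(\EE_k)\ge Ma/L=LA+2a$.
  On the other hand, Lemma~\ref{lem:convex} gives
  \[
    c_A(\EE_k)\le\sigma+q(k)+1+\frac{A}{k}\,p(k)\le\sigma+q(k)+1+LA .
  \]
  Therefore $q((K+3)La)\ge a$, and $q(k)=\Omega(k)$ by monotonicity.

  By Lemmas~\ref{lem:lang} and~\ref{lem:durand}, the prefix $x[0..N)$ has the same $q(k)$ as $x$ whenever
  $k+1\le N/(L+1)$.
  Using monotonicity again, its sequence $k_i$ satisfies $k_{i+1}=\Omega(k_i)$ as long as $k_i$ exceeds a constant.
  So $h=\Theta(\log N)$, and Theorems~\ref{thm:upper} and~\ref{thm:lower} finish the proof. \qed
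\end{proof}

Gheeraert and Leroy~\cite{gl} showed that eventual dendricity is decidable for these words.
So one can decide from the morphism which case of Theorem~\ref{thm:morphic} holds.
For uniform morphisms, whose letter images all have the same length, no test is needed.

\begin{corollary}
  If $x$ is aperiodic and is a letter-to-letter image of a fixed point of a primitive uniform morphism,
  then $b(x[0..N))=\Theta(\log N)$.
\end{corollary}
\begin{proof}
  The shift space of $x$ is conjugate to that of an aperiodic primitive uniform morphism, of some length
  $\lambda\ge2$~\cite{my}.
  By recognizability~\cite{mosse}, for each $j$, all occurrences of a sufficiently long factor are then
  congruent modulo $\lambda^j$. This property is preserved by conjugacy.
  Hence $q(k)\ge\lambda^j-\sigma$ for large $k$, and $x$ is not eventually dendric by
  Theorem~\ref{thm:dendric}. \qed
\end{proof}

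This covers the Thue--Morse, period-doubling, Rudin--Shapiro and paperfolding words.

\section{Binary Strings}
We finally encode the large-alphabet family of~\cite{bannai} in binary.
Lemma~\ref{lem:short} shows that the lower bound survives the encoding.
Recall that $t_n=\mu^n(\mathtt{a})$, where $\mu(\mathtt{a})=\mathtt{ab}$ and $\mu(\mathtt{b})=\mathtt{ba}$.

\begin{lemma}\label{lem:tm}
  For $j\ge1$, all occurrences in $t_n$ of a substring of length at least $3\cdot2^j$ are congruent
  modulo $2^j$.
\end{lemma}
\begin{proof}
  We show that length $\lambda_j=5\cdot2^{j-1}-1$ suffices.
  For $j=1$, this is~\cite[Lemma~4]{bannai}.
  Two occurrences of a substring of length $\lambda_{j+1}=2\lambda_j+1$ have the same parity, so they contain,
  at the same offset, $\lambda_j$ complete images of letters of $t_{n-1}$.
  Apply induction to the preimages. \qed
\end{proof}

\begin{theorem}\label{thm:binary}
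  For all $m\ge1$ and $n\ge4$, there is a binary string of length $N=\Theta(m2^n\log(2m))$ with
  $\gamma=O(m)$ and $b=\Omega(mn)$.
\end{theorem}
\begin{proof}
  Let $V$ be the concatenation of $m$ copies of $t_n$ over disjoint two-letter alphabets.
  Number its letters from $0$ to $2m-1$, and let $r=\lceil\log_2(2m)\rceil$.
  Obtain $T$ by replacing the letter with binary digits $z_1\cdots z_r$ by the codeword
  $110\,z_10\,z_20\cdots z_r0$ of length $L=2r+3$. Note that $11$ occurs only at the starts of codewords.

  \emph{The attractor.}
  The string $V$ has an attractor of size at most $5m$, consisting of four positions in each
  copy~\cite{kutsukake} and the last position of each copy.
  Mark the first and last bits of the corresponding codewords.
  This covers all substrings of $T$ that meet at least two codewords.
  Next, mark the middle bit in one occurrence of each codeword.
  The remaining substrings lie in the left or the right half of a codeword.
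  There are $O(\sqrt m)$ distinct halves, of total length $O(\sqrt m\log(2m))=O(m)$, and we mark all bits of one
  occurrence of each. Thus $\gamma=O(m)$.

  \emph{The lower bound.}
  Let $2\le j\le n$ and $P=2^jL$, and consider an equation of length at least $4P$.
  Its sides contain at least $3\cdot2^j$ complete codewords, which are aligned because of the marker $11$.
  These codewords spell a repeated substring of $V$.
  A pair of letters spanning two copies occurs only once, so both occurrences lie in the same copy of $t_n$.
  By Lemma~\ref{lem:tm}, the two sides are at a distance divisible by $P$.

  Now consider the positions whose residue modulo $P$ lies in $\{L,\ldots,P-L-1\}$.
  They avoid the first and last codewords of every copy, so each link at such a position preserves both the
  residue and the copy. Hence
  \[
    q(4P)\ge m(P-2L)-2\ge mP/4 .
  \]
  For any complete set $E$, Lemma~\ref{lem:short} and summation over $j$ give
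  \[
    \frac{m(n-1)}{4}\le\sum_{j=2}^{n}\ \sum_{e\in E,\ \ell_e<4\cdot2^jL}\frac{\ell_e}{2^jL}\le8|E| .
  \]
  So $b\ge s=\Omega(mn)$. \qed
\end{proof}

When $2^n\ge\log_2(2m)$, we have $n=\Theta(\log\frac Nm)$.
The general bound $b=O(\gamma\log\frac N\gamma)$ then forces $\gamma=\Theta(m)$, and so
$b=\Theta(\gamma\log\frac N\gamma)$, with constants independent of $m$ and $n$.

\section{Conclusion}
We have shown that $\max\{\Delta,h/3\}\le b=O(\delta h)$ for every string.
This gives the order of magnitude of $b$ for all strings of bounded $\delta$.
It identifies the recurrent words with bounded $b$ as the eventually dendric ones, and shows that all other
primitive morphic words behave like the Thue--Morse word.
It also shows that the largest possible gap between $\gamma$ and $b$ occurs on binary strings, for arbitrarily
large $\gamma$.

Our bounds do not give exact values such as $b(t_n)=n+2$, and for unbounded $\delta$ they can be far apart.
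In particular, we do not know whether $b$ can be approximated within a constant factor in polynomial time on
all strings.

\end{document}
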